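\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\mathsf w}
\newcommand{\eu}{\mathrm e}

\title{Kadanoff Sand Pile Model.\\ Sharp Onset of the Waves, and Periodic Shape\\ for Every Decreasing Rule.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Kadanoff Sand Pile Model KSPM($D$), the fixed point reached from $N$ stacked grains is known to consist of waves, with at most one defect, from a column in $O(\log N)$. We locate this column. For all $D\ge3$ and all $N$ it lies between $\Lambda$ and $\Lambda+15D$, where $\Lambda=\log_\theta(1+N/(D-1)^3)$ and $\theta$ is an explicit algebraic number depending on $D$. An error of order $D$ is unavoidable. For almost all $N$ we give formulas for the width of the pile and the position of the defect, and for $D=3$ the exact column where the waves begin. We then treat every decreasing rule. After an initial segment whose length we determine up to an additive constant, the fixed point consists of two periodic stretches, each followed by a word of bounded length.
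\end{abstract}

\section{Introduction}

We study what remains of a single stack of $N$ grains once it has collapsed onto a half-line of columns. Columns are numbered $0,1,2,\dots$ from left to right, and grains only travel to the right.

\subsection{The framework}

Sand piles were proposed by Bak, Tang and Wiesenfeld \cite{btw} as examples of self-organized criticality. In the simplest one-dimensional model one grain moves at a time, and the fixed point has a closed form \cite{gk}. In the model KSPM($D$), derived from the work of Kadanoff \emph{et al.} \cite{kad} and studied as a chip firing game in \cite{gmp}, $D-1$ grains move at once. Its fixed points begin with an irregular segment and end with a long regular one. Decreasing rules \cite{mfcs,dec} form a wider family, in which the falling grains may be shared unequally.

\subsection{Definitions and previous results}

A configuration is a non-increasing, ultimately null sequence of integer heights $h_i$. We record it through the differences $\sigma_i=h_i-h_{i+1}$.

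\begin{definition}
A \emph{decreasing rule} is a list of integers $r_1\ge\dots\ge r_p\ge1$, with $p\ge2$. Put $r=r_1+\dots+r_p$, $r_{p+1}=0$ and $D=r+r_1$. Column $i$ may be \emph{fired} when $\sigma_i\ge D$. It then gives $r_j$ grains to column $i+j$, for $1\le j\le p$. The model KSPM($D$) is the rule $(1,\dots,1)$, for which $r=p=D-1$.
\end{definition}

Starting from $N$ grains on column $0$, every order of firings ends in the same fixed point, whose sequence of differences is denoted by $\pi(N)$. The number $a_i$ of firings of column $i$ does not depend on the order either, and $a=(a_i)$ is the \emph{shot vector}. From now on $h$ and $\sigma=\pi(N)$ refer to this fixed point.

In KSPM($D$), the \emph{wave} is the word $\w=(p,p-1,\dots,1)$. The \emph{onset} $n_D(N)$ is the least $n\ge0$ such that
\[
\pi(N)_{[n,\infty[}\in \w^*\,[0]\,\w^*\,0^\omega ,
\]
where $[0]$ is an optional zero and $0^\omega$ is the null sequence.

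The main theorem of Perrot and R\'emila in \cite{source} is $n_3(N)=O(\log N)$. They conjectured the same bound for each fixed $D$, and proved it in \cite{snow,latin,strong}. For arbitrary decreasing rules they showed that the language of fixed points is accepted by a finite automaton \cite{mfcs}, and they obtained periodic patterns for large classes of rules \cite{mfcs,dec}. To our knowledge, neither the asymptotic value of $n_D(N)$ nor a periodicity theorem covering all decreasing rules was known.

\subsection{Our contribution}

Associate with a rule the polynomial
\[
W(z)=\sum_{j=0}^{p-1}W_jz^j,\qquad W_j=r_{j+1}+\dots+r_p ,
\]
and let $\theta$ be the least modulus of a root of $W$. For KSPM($D$), the coefficients of $W$ spell the wave. Theorem~\ref{t:main} states that, for all $D\ge3$ and all $N\ge0$,
\[
0\ \le\ n_D(N)-\log_\theta\Big(1+\frac{N}{(D-1)^3}\Big)\ \le\ 15D .
\]
The order of the error term is optimal (Corollary~\ref{c:opt}). For almost all $N$, Theorem~\ref{t:plain} gives the exact width of the pile and locates the zero, and Theorem~\ref{t:three} gives the exact value of $n_3(N)$. For every $N$, the whole fixed point can be computed in $O(D^2\log^2N)$ arithmetic operations (Corollary~\ref{c:algo}).

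Theorem~\ref{t:dec} removes the restriction on the rule. For every decreasing rule, $\pi(N)$ ends with a word $U^jTV^kE\,0^\omega$, where $U,T,V,E$ come from a finite list. This word begins at column $\log_\theta N+(m-1)\log_\theta\ln N+O(1)$, where $m$ is the largest multiplicity of a root of modulus $\theta$.

Several tools come from earlier work. The linear recurrence on the shot vector, its reading as an averaging process, Lemma~\ref{l:blocks} and the last step of Proposition~\ref{p:flat} are due to Perrot and R\'emila \cite{source,snow,latin}. So are the use of finite automata and of the least action principle for decreasing rules \cite{mfcs,dec}. Lemma~\ref{l:hole} is a forbidden subconfiguration argument in the manner of Dhar \cite{dhar}. What we add is a set of estimates uniform in $D$, a rule that determines the shot vector from left to right (Section~\ref{s:shot}), and the analysis of the costs of that rule (Section~\ref{s:dec}).

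\section{Shot vectors}\label{s:shot}

In this section the decreasing rule is arbitrary. We first place the shot vector in a larger family of sequences, and then say how to recognize it.

\subsection{Runs and least action}

Let $x=(x_i)_{i\ge0}$ be an integer sequence, with $x_i=0$ for $i<0$. Its \emph{increments} are $u_i=x_i-x_{i-1}$. Its \emph{digits} are, for $i\ge0$,
\begin{equation}\label{e:digit}
\begin{aligned}
\beta_i&=N\mathbf 1_{i=0}+\sum_{j=1}^p(r_j-r_{j+1})x_{i-j}-Dx_i+rx_{i+1}\\
&=N\mathbf 1_{i=0}+ru_{i+1}-\sum_{j=1}^pr_ju_{i+1-j}.
\end{aligned}
\end{equation}
These are the height differences obtained when each column $i$ is fired $x_i$ times. We call $x$ a \emph{run} if $0\le rx_0\le N$ and all its digits lie in $[0,D-1]$. The shot vector is a run, with digits $\sigma_i$.

We write $x(z)=\sum x_iz^i$, and likewise for other sequences. Put $M=rx_0$. Since $(1-z)W(z)=r-\sum r_jz^j$, equation \eqref{e:digit} reads
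\begin{equation}\label{e:gf}
(1-z)^2W(z)\,x(z)=M-Nz+z\beta(z).
\end{equation}
By the Enestr\"om--Kakeya theorem, the roots of a polynomial with positive coefficients $W_j$ have modulus at least $\min_j W_j/W_{j+1}$. Hence $\theta>1$.

\begin{lemma}[Least action principle, see \cite{flp}]\label{l:least}
If $x\ge0$ and all digits of $x$ are at most $D-1$, then $a\le x$.
\end{lemma}

\begin{proof}
Otherwise, consider the first moment at which some column $i$ is about to be fired for the $(x_i+1)$-th time. Every column $j$ has then been fired at most $x_j$ times. By the first line of \eqref{e:digit}, the current difference at $i$ is at most $\beta_i\le D-1$, so $i$ cannot be fired.
\end{proof}

\subsection{Upper continuations}

The inequality $\beta_j\le D-1$ says that $u_{j+1}$ is at most the right-hand side of
\begin{equation}\label{e:upper}
u_{j+1}=\Big\lfloor \frac1r\Big(D-1-N\mathbf 1_{j=0}+\sum_{k=1}^pr_ku_{j+1-k}\Big)\Big\rfloor .
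\end{equation}

\begin{definition}
The \emph{upper continuation} of $(x_0,\dots,x_i)$ is its extension by \eqref{e:upper} for all $j\ge i$. The finite sequence is \emph{viable} if all terms of its upper continuation are non-negative.
\end{definition}

The new digits of an upper continuation lie in $[r_1,D-1]$. Adding the same integer to all increments preserves \eqref{e:upper}. Since the right-hand side of \eqref{e:upper} is non-decreasing in each increment, an induction gives the following lemma.

\begin{lemma}\label{l:comp}
Suppose that, for all $j\ge i$, the sequence $u'$ satisfies \eqref{e:upper} and the sequence $u$ satisfies it with $\le$ in place of $=$. If $u_j\le u'_j$ for $i-p<j\le i$, then $u_j\le u'_j$ for all $j>i$.
\end{lemma}

\begin{proposition}\label{p:rule}
For every $i\ge0$, the sequence $(a_0,\dots,a_{i-1},y)$ is viable if and only if $y\ge a_i$.
\end{proposition}

\begin{proof}
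If $y\ge a_i$, the upper continuation dominates $a$ by Lemma~\ref{l:comp}, so it is non-negative. If $y<a_i$, the digits of the upper continuation are all at most $D-1$: those before column $i-1$ are digits of $a$, and the one at column $i-1$ is smaller than $\sigma_{i-1}$. By Lemma~\ref{l:least}, this continuation cannot be non-negative.
\end{proof}

\section{Waves}\label{s:waves}

We now work in KSPM($D$), with $p=D-1\ge2$. For $i\ge1$, every run satisfies
\begin{equation}\label{e:avg}
pu_{i+1}=u_{i-p+1}+\dots+u_i+\beta_i,\qquad 0\le\beta_i\le p .
\end{equation}
Column $i\ge1$ is \emph{flat of level $c$} if $u_{i-p+1}=\dots=u_i=-c$. We estimate the roots of $W$, use them to find a flat column, and show that waves begin shortly after it.

\subsection{The roots of the wave}

Put $Q(z)=(1-z)^2W(z)=z^D-Dz+p$. Sums over $\mu$ range over the roots of $W$, with multiplicity, and $S_k=\sum_\mu\mu^{-k}$. Here the Enestr\"om--Kakeya bound is $\theta\ge p/(p-1)$, so that
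\begin{equation}\label{e:theta}
\theta-1\ge \frac1p,\qquad \ln\theta\ge\frac1p,\qquad \frac1{1-1/\theta}\le p .
\end{equation}

\begin{lemma}\label{l:roots}
We have
\[
\text{\rm(i)}\ \ \frac{pD}{(1-z)W(z)}=\sum_{k\ge0}(2+S_k)z^k,\qquad
\text{\rm(ii)}\ \ \sum_\mu|\mu|^{-2D}\le2,\qquad
\text{\rm(iii)}\ \ \sum_{k\ge0}|S_k|\le5p .
\]
\end{lemma}

\begin{proof}
(i) The series on the right equals $D-zQ'/Q$, and $DQ-zQ'=pD(1-z)$.

(ii) The affine change $Z=Dz-p$ turns $Q$ into $f(Z)=(1+(Z-1)/D)^D-Z$. The zeros of $f$ are a double zero at $1$ and the numbers $D\mu-p=\mu^D$. The latter have modulus at least $\eu$ by \eqref{e:theta}. Let $\nu(t)$ count those of modulus at most $t$.

We have $f(0)\ge8/27$, and $|f|\le \eu^{R-1}+R\le2\eu^{R-1}$ on the circle $|Z|=R\ge1$. Jensen's formula with $R=\eu t$ gives $\nu(t)+2\le \eu t-1+\ln(27/4)$ for $t\ge1$, and so $\nu(t)\le \eu t$. Therefore
\[
\sum_\mu|\mu|^{-2D}=\int_\eu^\infty 2\nu(t)\,t^{-3}\,dt\le2 .
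\]

(iii) Since $(1-z)W=p-z-\dots-z^p$, part (i) gives $2+S_k=(1+1/p)^k\in[1,\eu]$ for $1\le k\le p$. It also shows that each later term is the mean of the $p$ terms before it. Thus $|S_k|\le1$ for all $k\ge1$. Moreover $S_0=p-1$, and $|S_k|\le2\theta^{2D-k}$ for $k\ge2D$ by (ii). The sum is at most $(p-1)+(2D-1)+2p=5p$.
\end{proof}

\subsection{Flat columns}

\begin{proposition}\label{p:flat}
Let $x$ be a run, and let $K\ge1$ satisfy $N-M+2N/D\le3pDK$. For every integer $l\ge\log_\theta K+3D+3p$, some column of $[l,l+8p-1]$ is flat.
\end{proposition}

\begin{proof}
By \eqref{e:gf} and Lemma~\ref{l:roots}(i), for $n\ge1$,
\[
pD\,u_n=2\Big(M-N+\sum_{i<n}\beta_i\Big)+\sum_{i<n}\beta_iS_{n-1-i}+\sum_\mu(M-N\mu)\mu^{-n}.
\]
Let $n$ range over $[l,l+p-1]$. The first term varies by at most $2p(p-1)<2pD$. By Lemma~\ref{l:roots}(iii), the second stays in a fixed interval of length at most $5p^2<5pD$.

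For the third term, $D|\mu-1|=|\mu^D-1|\le2|\mu|^D$ gives
\[
|M-N\mu|\le N-M+N|\mu-1|\le3pDK\,|\mu|^D .
\]
By Lemma~\ref{l:roots}(ii) and \eqref{e:theta}, the third term has modulus at most $6pDK\theta^{3D-n}\le6\eu^{-3}pD<0.3\,pD$. Hence any two of the integers $u_l,\dots,u_{l+p-1}$ differ by at most $7$.

Call \emph{spread} at column $i$ the difference between the maximum and the minimum of $u_{i-p+1},\dots,u_i$. If $i$ is not flat, the mean of these integers lies strictly between their minimum and their maximum. By \eqref{e:avg}, $u_{i+1}$ is then larger than the minimum and no larger than the maximum. So $p$ consecutive non-flat columns lower the spread by at least $1$. The spread at $l+p-1$ is at most $7$, and a flat column occurs at most $7p$ columns later.
\end{proof}

\subsection{From flat columns to waves}

\begin{lemma}[\cite{latin}]\label{l:blocks}
Let column $i$ of a run be flat of level $c$. Either $\beta_i=0$, column $i+1$ is flat of level $c$, and $x_{i+1}=x_i-c$; or $(\beta_i,\dots,\beta_{i+p-1})=\w$, column $i+p$ is flat of level $c-1$, and $x_{i+p}=x_i-p(c-1)$.
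\end{lemma}

\begin{proof}
By \eqref{e:avg}, $\beta_i\in\{0,p\}$, and $u_{i+1}$ is $-c$ or $1-c$ accordingly. Suppose that $j$ of the last $p$ increments equal $1-c$ and the others equal $-c$, where $1\le j<p$. Then integrality forces the next digit to be $p-j$ and the next increment to be $1-c$.
\end{proof}

Let $i$ be a flat column of the shot vector, of level $c$. As $a$ is ultimately null, $c\ge0$, and $\sigma_{[i,\infty[}$ is a concatenation of zeros and of exactly $c$ waves. Call one of these zeros \emph{inner} if some wave comes after it.

\begin{lemma}\label{l:hole}
If column $t\ge i$ carries an inner zero, there is no $l\in[i-p,t-p]$ such that $\sigma_l,\dots,\sigma_{l+p-1}$ are all smaller than $p$. Consequently, at most $p$ inner zeros come before the first wave, at most one comes after it, and $n_D(N)\le i+p$.
\end{lemma}

\begin{proof}
The increments $u_{i-p+1},\dots,u_{t+1}$ are negative. Hence $i\ge p$, and $a_j\ge1$ for $i-p\le j\le t$. Suppose that $l$ exists, and subtract $1$ from $a_l,\dots,a_t$. The digits at $l,\dots,l+p-1$ increase by $1$, the digit at $t$ becomes $p$, and no other digit increases. This contradicts Lemma~\ref{l:least}.

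Thus no inner zero comes after the word $0^p$ or after the word $(p-1,\dots,1,0)$. The other assertions follow.
\end{proof}

\begin{theorem}\label{t:main}
For all $D\ge3$ and $N\ge0$, with $\Lambda=\log_\theta\big(1+N/(D-1)^3\big)$,
\[
\Lambda\le n_D(N)\le\Lambda+15D .
\]
\end{theorem}

\begin{proof}
Write $n=n_D(N)$, and let $\mu$ be a root of $W$ of modulus $\theta$. For the shot vector, \eqref{e:gf} is an identity between polynomials, which we evaluate at $\mu$. A wave starting at column $j$ contributes $\mu^{j+1}W(\mu)=0$. Therefore
\[
N\mu-M=\sum_{i<n}\sigma_i\mu^{i+1}.
\]
As $0\le M\le N$, the left side has modulus at least $N(\theta-1)\ge N/p$. The right side has modulus at most $p(\theta^n-1)/(1-1/\theta)\le p^2(\theta^n-1)$. This gives $n\ge\Lambda$.

For the upper bound, note that $N-M=h_0$ and $h_i\ge h_0-ip$. Summing over $i$ gives $N\ge h_0^2/(2p)$, that is,
\begin{equation}\label{e:h0}
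h_0\le\sqrt{2pN}\le N/p+p^2/2 .
\end{equation}
So Proposition~\ref{p:flat} applies with $K=1+N/p^3$ and $l=\lceil\Lambda\rceil+3D+3p$. By Lemma~\ref{l:hole}, $n\le l+9p-1\le\Lambda+15D$.
\end{proof}

\begin{remark}
We have $\theta=2$ for $D=3$ and $\theta=\sqrt3$ for $D=4$. As $D\to\infty$, the polynomial $f$ of Lemma~\ref{l:roots} tends locally uniformly to $\eu^{Z-1}-Z$. By Hurwitz's theorem, $\theta^D$ tends to the least modulus of a zero $Z\ne1$ of this function. Numerically, $D\ln\theta\to2.0888\ldots$
\end{remark}

\begin{corollary}\label{c:algo}
For $N\ge2$, one can compute $\pi(N)$, written as a word of length $O(D\log N)$ followed by $\w^\alpha0\w^v0^\omega$, in $O(D^2\log^2N)$ arithmetic operations on integers of $O(\log(DN))$ bits.
\end{corollary}

\begin{proof}
Proposition~\ref{p:flat} applies to every run with $K=1+N$, and $\log_\theta K=O(D\log N)$. To test whether an initial part of a run is viable, we compute its upper continuation up to a flat column $j$, of level $c$ say. This takes $O(D\log N)$ steps, each of constant cost since the sum of increments in \eqref{e:upper} telescopes. Only waves follow column $j$. So the minimum of the terms from $j$ on is $x_j-pc(c-1)/2$ if $c\ge1$, and $x_j$ otherwise.

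By Proposition~\ref{p:rule}, we find $a_0$ by bisection in $[0,N/p]$. Each later $a_i$ needs at most one test, because integrality leaves at most two possible digits. We stop at the first flat column $i$ that has level $c=0$ or starts a wave, and $i=O(D\log N)$. By Lemmas~\ref{l:blocks} and~\ref{l:hole}, the rest is $\w^{c-v}0\w^v0^\omega$ with $v=a_i-pc(c-1)/2$. Finally, by \eqref{e:avg} the largest increment in absolute value grows by at most $1$ per step, which bounds the size of the integers.
\end{proof}

\subsection{A formula for the regular part}

In this subsection $D$ is fixed, and implied constants depend on $D$. Put
\[
\gamma=\frac{D+1}6,\qquad \xi=2\sqrt{N/D}+\gamma .
\]
For a sufficiently large constant $B$, call $N$ \emph{generic} if $N\ge B$ and the distance from $\xi$ to $\Z$ exceeds $B\ln^2N/\sqrt N$. Up to $X$, only $O(\sqrt X\log^2X)$ integers are not generic: there are $O(\sqrt X)$ integers for $\xi$ to approach, and each excludes $O(\log^2X)$ values of $N$.

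\begin{theorem}\label{t:plain}
If $N$ is generic, the fixed point has exactly $\lfloor\xi\rfloor$ non-empty columns. From column $n_D(N)$ it equals $\w^\alpha0\w^v0^\omega$ with $\alpha,v\ge1$, and the zero between the waves lies on column
\[
\big(\lfloor\xi\rfloor+1-\xi\big)\,\xi+O(\log^2N).
\]
\end{theorem}

\begin{proof}
Let $n=n_D(N)$ and write $\sigma_{[n,\infty[}=\w^\alpha0\w^v0^\omega$ with $\alpha,v\ge0$. Put $c=\alpha+v$, $\zeta=n+p\alpha$ and $L=n+pc+1$.

We count the grains using $N=\sum(i+1)\sigma_i$. The columns before $n$ contribute $O(\log^2N)$. A wave starting at column $j$ contributes $\frac{pD}2\big(j+\frac{p+2}3\big)$. Hence
\begin{align*}
\frac{4N}D&=2p\Big(cn+\frac{pc(c-1)}2+\frac{c(p+2)}3+v\Big)+O(\log^2N)\\
&=(L-\gamma)^2+2(L-\zeta)+O(\log^2N).
\end{align*}
The left side is $(\xi-\gamma)^2$, and $0\le\zeta<L$. So $L=\xi+O(1)$. Factoring the difference of the two squares then gives
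\[
\zeta=(L+1-\xi)\,\xi+O(\log^2N).
\]
Since $0\le\zeta\le\xi+O(1)$, the integer $L$ is within $O(\log^2N/\sqrt N)$ of the interval $[\xi-1,\xi]$. For generic $N$ this forces $L=\lfloor\xi\rfloor$. If $B$ is large enough, it also forces $\zeta>n$ and $L-\zeta>1$, that is, $\alpha,v\ge1$. The last wave then ends on column $L-1$.
\end{proof}

In particular, for generic $N$,
\begin{equation}\label{e:mod}
n_D(N)\equiv\lfloor\xi\rfloor-1\pmod p .
\end{equation}

\begin{corollary}\label{c:opt}
For every $D\ge3$, the upper and lower limits of $n_D(N)-\Lambda$, as $N\to\infty$, differ by at least $D-1$.
\end{corollary}

\begin{proof}
Let $N_j$ be the integer nearest to the solution of $\xi=pj+3/2$. For large $j$ it is generic, and $p$ divides $n_D(N_j)$ by \eqref{e:mod}. The numbers $\Lambda(N_j)$ tend to infinity with gaps tending to $0$. So the limit points of the bounded sequence $n_D(N_j)-\Lambda(N_j)$ meet every class of $\mathbb R/p\Z$.
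\end{proof}

\subsection{Application to KSPM(3)}

\begin{theorem}\label{t:three}
For all $N\ge2$ we have $3N/4\le2^{n_3(N)}<18N$. For all $N\le X$, with $O(\sqrt X\log^2X)$ exceptions,
\[
n_3(N)=2\Big\lceil\log_4\frac{9N}4\Big\rceil-
\begin{cases}1&\text{if }\big\lfloor2\sqrt{N/3}+2/3\big\rfloor\text{ is even},\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Put $y_0=N+a_0$, and $y_i=u_i-u_{i-1}$ for $i\ge1$. As in \cite{source}, we have $y_i=\sigma_i-2y_{i+1}$. Let $f$ be the first index with $y_f=0$, which is the first flat column. Since $y_i=\sum_{j\ge i}\sigma_j(-2)^{j-i}$ vanishes at $i=n_3(N)$, we have $n_3(N)\ge f$.

The signs of $y_0,\dots,y_{f-1}$ alternate, and $y_{f-1}=\sigma_{f-1}$ is positive. So $f=2g+1$ is odd. From $4y_i-4\le y_{i-2}\le4y_i+2$ we obtain, for all $j\ge0$,
\begin{equation}\label{e:y}
4^j(y_{2j}-4/3)<y_0<4^j(y_{2j}+2/3).
\end{equation}
Put $k=\lceil\log_4(3y_0/2)\rceil$. There are two cases.

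\begin{enumerate}
\item $y_{2g}=2$. Then \eqref{e:y} gives $k=g+1$. By Lemma~\ref{l:hole}, at most two inner zeros precede the first wave after $f$, and if there are two, there is no other inner zero. Hence $n_3(N)\in\{f,f+1\}=\{2k-1,2k\}$.

\item $y_{2g}=1$. Then $g\ge1$, $\sigma_{f-1}=1$, $\sigma_{f-2}=y_{f-2}+2<2$ and $y_{2g-2}\ge2$. By Lemma~\ref{l:hole}, there is no inner zero from column $f$ on, so $n_3(N)=f$. Applying \eqref{e:y} with $j=g$ and $j=g-1$ gives $g\le k\le g+1$.
\end{enumerate}

In both cases $2k-1\le n_3(N)\le2k+1$. As $N\le y_0\le3N/2$, the first assertion follows.

If $N$ is generic, Theorem~\ref{t:plain} provides an inner zero. We are then in case 1, and \eqref{e:mod} decides between $2k-1$ and $2k$. Lastly, $3y_0/2=9N/4-3h_0/4$ with $h_0\le2\sqrt N$ by \eqref{e:h0}. So $k=\lceil\log_4(9N/4)\rceil$ for all but $O(\sqrt X)$ integers $N\le X$.
\end{proof}

For example, $\pi(97)=(2,0,2,0,2,1,2,\;2,1,0,2,1,0^\omega)$. It has $12$ non-empty columns and onset $7$, which are the values given by the formulas.

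\section{Decreasing rules}\label{s:dec}

We fix an arbitrary decreasing rule, and all constants depend on it alone. Let $m$ be the largest multiplicity of a root of $W$ of modulus $\theta$, and put, for $N\ge3$,
\[
\Lambda'=\log_\theta N+(m-1)\log_\theta\ln N .
\]
The second term does occur: the rule $(8,7,1)$ has $W=(z+4)^2$.

We first confine the fixed point to a finite automaton, which offers several transitions at some of its states. Proposition~\ref{p:rule} then tells which one is taken: each transition has a cost, paid from a reserve that never grows.

\subsection{A finite automaton}

Let $e_i=u_i-u_{i-1}$. The \emph{state} of column $i\ge1$ is $s_i=(e_{i-p+2},\dots,e_i)\in\Z^{p-1}$. By \eqref{e:gf}, $\beta_i=\sum_jW_je_{i+1-j}$ for $i\ge1$. This can be written
\[
s_{i+1}=As_i+\frac{\beta_i}r\,\varepsilon ,
\]
where $\varepsilon$ is the last basis vector and $A$ is an invertible matrix whose eigenvalues are the inverses of the roots of $W$.

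Choose a norm for which $\|A\|<1$, and put $b=D\|\varepsilon\|/r$. Let $\mathcal S$ be the finite set of integer vectors of norm at most $1+b/(1-\|A\|)$. A \emph{transition} with \emph{label} $\beta\in\{0,\dots,D-1\}$ leads from $s\in\mathcal S$ to $As+(\beta/r)\varepsilon$, provided that this vector is integral. It then belongs to $\mathcal S$. Upper continuations use the transition of largest label, which we call the \emph{upper} transition.

\begin{lemma}\label{l:entry}
The first column $i_0\ge1$ at which the state of the shot vector lies in $\mathcal S$ satisfies $i_0=\Lambda'+O(1)$.
\end{lemma}

\begin{proof}
We have $\|s_i\|\le\|A^{i-1}s_1\|+b/(1-\|A\|)$. Since $\|s_1\|=O(N)$ and $\|A^i\|=O(i^{m-1}\theta^{-i})$, this gives $i_0\le\Lambda'+O(1)$.

Conversely, let $\mu$ be a root of modulus $\theta$ and multiplicity $m$. By \eqref{e:gf},
\[
\frac{W(z)}{(1-z/\mu)^m}\,e(z)=\frac{M-Nz}{(1-z/\mu)^m}+\frac{z\sigma(z)}{(1-z/\mu)^m}.
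\]
Compare the coefficients of $z^i$. On the left we find a fixed linear form in $s_i$, which is bounded for $i\ge i_0$. The last series has bounded coefficients. The remaining coefficient is
\[
\mu^{-i}\Big[M\binom{i+m-1}{m-1}-N\mu\binom{i+m-2}{m-1}\Big].
\]
Since $0\le M\le N$ and $\theta>1$, its modulus is at least a positive constant times $Ni^{m-1}\theta^{-i}$ as soon as $i$ is at least some constant $i_*$. Taking $i=\max(i_0,i_*)$ gives $Ni^{m-1}=O(\theta^i)$, whence $i_0\ge\Lambda'-O(1)$.
\end{proof}

\subsection{Reserve and costs}

Follow the upper transitions from $s\in\mathcal S$, and let $d_k=d_k(s)$ be the sum of the last coordinates of the first $k$ states reached. If a column has state $s$ and increment $-c$, the next increments of its upper continuation are $d_1-c,\,d_2-c,\dots$ The total depth to which this continuation descends is therefore
\[
\Phi(s,c)=\max_{t\ge0}F(t,c),\qquad F(t,c)=\sum_{k=1}^t(c-d_k).
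\]
It is non-decreasing in $c$, and the next proof shows that it is finite.

\begin{lemma}\label{l:depth}
There are positive integers $P,\Omega$ and numbers $\varphi(s)$ such that, for all $s\in\mathcal S$ and all large integers $c$,
\[
\Phi(s,c+\Omega)=\Phi(s,c)+Pc+\varphi(s),\qquad \Phi(s,c+1)-\Phi(s,c)=O(c).
\]
\end{lemma}

\begin{proof}
Let $t_0=|\mathcal S|$, and let $P$ be a common multiple of the lengths of the cycles formed by upper transitions. Then $d_{k+P}=d_k+\Omega(s)$ for $k\ge t_0$, with $\Omega(s)\in\Z$.

Summing $\beta_i=\sum_jW_je_{i+1-j}$ over a period shows that $W(1)\Omega(s)$ is a sum of $P$ upper labels. So $\Omega(s)>0$. For two states $s,s'$, Lemma~\ref{l:comp} and the invariance of \eqref{e:upper} under translation show that $d_k(s)-d_k(s')$ is bounded. So $\Omega(s)=\Omega$ does not depend on $s$.

Thus $d_k=k\Omega/P+O(1)$, and for large $c$ the maximum of $F(t,c)$ is attained at some $t=Pc/\Omega+O(1)$. This proves the second assertion. For $t\ge t_0$,
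\[
F(t+P,c+\Omega)-F(t,c)=\sum_{k=1}^{t_0+P}(c+\Omega-d_k)-\sum_{k=1}^{t_0}(c-d_k),
\]
which has the form $Pc+\varphi(s)$. Maximizing over $t\ge t_0$ proves the first assertion.
\end{proof}

For the shot vector and $i\ge i_0$, put $c_i=-u_i$. The \emph{reserve} at column $i$ is $\rho_i=a_i-\Phi(s_i,c_i)$.

\begin{lemma}\label{l:reserve}
For $i\ge i_0$, we have $\Phi(s_i,c_i)\le a_i\le\Phi(s_i,c_i+1)$.
\end{lemma}

\begin{proof}
The first inequality holds because $(a_0,\dots,a_i)$ is viable. By Proposition~\ref{p:rule}, $(a_0,\dots,a_{i-1},a_i-1)$ is not viable. Its last $p$ increments are at least those of $a$ minus $1$. By Lemma~\ref{l:comp}, its upper continuation stays at or above $a_i-1-\Phi(s_i,c_i+1)$ from column $i$ on. This number must therefore be negative.
\end{proof}

Let $\tau$ be a transition from $s$ to $s'$, and let $e$ be the last coordinate of $s'$. Its \emph{cost} is
\[
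\kappa(\tau,c)=(c-e)+\Phi(s',c-e)-\Phi(s,c).
\]
Taking $\tau$ at column $i$ changes the reserve into $\rho_i-\kappa(\tau,c_i)$. Proposition~\ref{p:rule} thus becomes the following rule.

\begin{quote}
$(\star)$ \emph{At each column $i\ge i_0$, the shot vector takes the transition of least label among those whose cost is at most $\rho_i$.}
\end{quote}

\begin{lemma}\label{l:cost}
There are positive constants $C_1,B,\eta$ and numbers $\delta(\tau)\ge0$ such that, for $c\ge C_1$:
\begin{enumerate}
\item[\rm(i)] all costs are non-negative, and upper transitions have cost $0$;
\item[\rm(ii)] $\kappa(\tau,c)-\delta(\tau)c$ depends only on $\tau$ and on $c\bmod\Omega$;
\item[\rm(iii)] $\kappa(\tau,c)\ge\eta c$ whenever $\delta(\tau)>0$;
\item[\rm(iv)] $\rho_i\le Bc_i$ whenever $i\ge i_0$ and $c_i\ge C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the upper transition, $\Phi(s,c)=\max\big(0,\ c-e+\Phi(s',c-e)\big)$, so its cost is $0$ when $c$ is large. By Lemma~\ref{l:comp}, a smaller label lowers all later terms, so it costs at least as much. This is (i).

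By Lemma~\ref{l:depth},
\[
\kappa(\tau,c+\Omega)-\kappa(\tau,c)=\Omega-Pe+\varphi(s')-\varphi(s),
\]
which does not depend on $c$. Call this number $\Omega\,\delta(\tau)$. It is non-negative by (i), and (ii) and (iii) follow. Item (iv) combines Lemmas~\ref{l:depth} and~\ref{l:reserve}.
\end{proof}

We call $\tau$ \emph{cheap} if $\delta(\tau)=0$, and \emph{costly} otherwise. Every state has a cheap transition, namely the upper one.

\subsection{Two periodic stretches}

\begin{theorem}\label{t:dec}
For every decreasing rule there is a finite set $\mathcal F$ of quadruples of finite words with the following property. For all $N\ge3$, the least $n\ge1$ such that
\[
\pi(N)_{[n,\infty[}\in\bigcup_{(U,T,V,E)\in\mathcal F}U^*\,T\,V^*\,E\,0^\omega
\]
exists, and it equals $\log_\theta N+(m-1)\log_\theta\ln N+O(1)$.
\end{theorem}

\begin{proof}
The \emph{type} of a column $i\ge i_0$ is the pair $(s_i,\,c_i\bmod\Omega)$. There are $q=\Omega|\mathcal S|$ types, and a type together with a transition determines the next type. The \emph{default} transition of a state is its cheap transition of least label.

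We choose constants in the following order. Let $\Gamma$ bound the coordinates of the states of $\mathcal S$ in absolute value, so that $|c_{i+1}-c_i|\le\Gamma$. Let $K$ be at least $q\Gamma\max_\tau\delta(\tau)$, and at least the cost of every cheap transition for $c\ge C_1$. Put $J=\lfloor2B/\eta\rfloor+1$. Finally, take an integer $C_2>\max(C_1,\,K/\eta,\,4qJ\Gamma)$.

Let $i_2$ be the first column $i\ge i_0$ with $c_i<C_2$. It exists because $a$ is ultimately null. The reserve is non-increasing on $[i_0,i_2]$. Let $i_1$ be the first column of $[i_0,i_2]$ with $\rho_i\le K$, or $i_1=i_2$ if there is none.

\medskip
\emph{First stretch: $i_0\le i<i_1$.} Here $\rho_i>K$, so the default transition is affordable. By $(\star)$, the transition taken is either the default one or a costly one of smaller label. In the latter case we call $i$ an \emph{exception}.

Suppose that an exception $i$, with transition $\tau$, immediately follows $2q$ default columns of this stretch. By then the types have entered a cycle, so some $i'\in[i-q,i-1]$ has the same type as $i$. The transition $\tau$ was not taken at $i'$, although its label is smaller than the default label. Hence $\kappa(\tau,c_{i'})>\rho_{i'}\ge\rho_i$, and by Lemma~\ref{l:cost}(ii),
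\[
\rho_{i+1}<\kappa(\tau,c_{i'})-\kappa(\tau,c_i)=\delta(\tau)(c_{i'}-c_i)\le K .
\]
So $i$ is the last column of the stretch.

It follows that, leaving that last column aside, the $j$-th exception occurs by column $i_0+2qj$. Suppose that there are $J$ such exceptions. At each of them $c_i\ge c_{i_0}-2qJ\Gamma\ge c_{i_0}/2$. Their total cost is then at least $J\eta c_{i_0}/2>Bc_{i_0}\ge\rho_{i_0}$, which is impossible because reserves are non-negative.

Thus, apart from its first $2qJ+1$ columns and its last column, the stretch uses only default transitions. Its types evolve deterministically in a finite set. Up to a bounded prefix and a bounded suffix, its labels form a word $U^j$, where $U$ labels a closed path of bounded length.

\medskip
\emph{Second stretch: $i_1\le i<i_2$.} Here $\rho_i\le K<\eta c_i$, so no costly transition is affordable. The cost of a cheap transition depends only on the type of the column. By $(\star)$, the pair formed by the type and the reserve determines both the transition and the next pair. There are boundedly many such pairs. Up to a bounded prefix and a bounded suffix, the labels form a word $V^k$, where $V$ labels a closed path of bounded length.

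\medskip
\emph{The end: $i\ge i_2$.} Lemma~\ref{l:reserve} gives $a_{i_2}\le\Phi(s_{i_2},C_2)=O(1)$. Since $c_{i_2}<C_2$ and $s_{i_2}\in\mathcal S$, the numbers $a_{i_2-1},\dots,a_{i_2-p+1}$ are bounded too. The number of grains to the right of column $i_2$ is $\sum_jW_ja_{i_2-j}=O(1)$. As heights are non-increasing, only $O(1)$ further columns are non-empty, and the zero state is reached after $O(1)$ further transitions.

\medskip
\emph{Conclusion.} From a column $i_0+O(1)$, we have found $\pi(N)$ in the form $U^jTV^kE\,0^\omega$. The four words have bounded length and may be empty. The words $U$ and $V$ label closed paths in $\mathcal S$, based at states $s$ and $s'$ say. The word $T$ labels a path from $s$ to $s'$, and $E$ labels a path from $s'$ to the zero state. Let $\mathcal F$ be the set of all quadruples with these properties and this bound on their lengths. Then $n\le i_0+O(1)$.

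Conversely, every word of the union labels a path in $\mathcal S$ that ends by staying at the zero state. As $A$ is invertible, a state is determined by the label read from it and the next state. So if $\pi(N)_{[n,\infty[}$ belongs to the union, this path is $(s_i)_{i\ge n}$, and $n\ge i_0$. Lemma~\ref{l:entry} completes the proof.
\end{proof}

\section{Conclusion}

Two facts govern these fixed points. The roots of $W$ determine how long the initial stack is felt, and this fixes the length of the irregular segment. Least action determines every choice that the linear recurrence leaves open, and this produces the periodic stretches.

For KSPM($D$), the bound $O(\log N)$ of \cite{source,strong} becomes
\[
n_D(N)=\log_\theta\big(1+N/(D-1)^3\big)+O(D),
\]
with an absolute constant, over the whole range of $D$ and $N$, and with an error of the best possible order. The shape $\w^*[0]\w^*0^\omega$ is an instance of the shape $U^*TV^*E\,0^\omega$, which holds for every decreasing rule.

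\section{Further work}

We have not tried to optimize the constant $15$. For $D\ge4$, Corollary~\ref{c:algo} computes $n_D(N)$ exactly, but we have no closed formula like that of Theorem~\ref{t:three}. We also do not know whether the first digits of $\pi(N)$ have a limit distribution when $N$ is drawn uniformly from $[1,X]$ and $X\to\infty$.

\end{document}
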